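\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\mathsf{p}}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\A}{\mathcal{A}}
\newcommand{\So}{\mathcal{S}_0}

\begin{document}

\title[Quantum ergodicity of stable processes]{Quantum Ergodicity of the Symmetric $\alpha$-Stable Process in Lipschitz Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $D$ be a bounded Lipschitz domain in $\R^d$, $d\ge2$, and let $0<\alpha\le2$. We show that the high eigenfunctions of the symmetric $\alpha$-stable process killed on leaving $D$ are governed by the ordinary billiard in $D$. If the billiard is ergodic, then a density one subsequence of the eigenfunctions equidistributes in phase space. This applies to a generic convex planar domain. Even for the Laplacian, the theorems of G\'erard--Leichtnam and Zelditch--Zworski require more regularity of the boundary. For every $D$ we also find the limiting law by which the eigenfunctions of index $\alpha$ spread over those of index $\beta$. It is a spectral measure of the billiard flow, twisted by an explicit phase at each reflection.
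\end{abstract}
\maketitle

\section{Introduction}

Fix $d\ge2$ and $0<\alpha\le2$. Let $X_t$ be the symmetric $\alpha$-stable process in $\R^d$, normalized by $Ee^{i\xi\cdot(X_t-X_0)}=e^{-t|\xi|^\alpha}$. Throughout, $D$ is a bounded Lipschitz domain and $e^{-tH_\alpha}$ is the semigroup of the process killed on leaving $D$. Thus $H_\alpha$ is $(-\Delta)^{\alpha/2}$ with zero exterior condition, and $H_2$ is the Dirichlet Laplacian. Let $\lambda_1^\alpha<\lambda_2^\alpha\le\cdots$ be its eigenvalues, and let $\{\varphi_k^\alpha\}$ be any corresponding orthonormal basis of eigenfunctions, extended by zero. We call
\[\kappa_k^\alpha=(\lambda_k^\alpha)^{1/\alpha}\]
the frequencies, and write $N_\alpha(M)$ for the number of them in $(0,M]$.

Much of the spectral theory of Brownian motion has been carried over to $H_\alpha$. R. M. Blumenthal and R. K. Getoor \cite{BG} proved Weyl's law
\begin{equation}\label{weyl}
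N_\alpha(M)\sim(2\pi)^{-d}|B_1|\,|D|\,M^d,\qquad M\to\infty,
\end{equation}
where $B_1$ is the unit ball. Second terms are known for the heat trace in Lipschitz domains \cite{BKS} and for Riesz means in smoother ones \cite{FG}. V. Ivrii \cite{I} treated the counting function in smooth domains by propagation of singularities. On an interval, the high eigenfunctions are described in detail by M. Kwa\'snicki \cite{K2} and C. Zhang \cite{Zh}.

The dependence on the index was studied by R. D. DeBlassie and P. J. M\'endez-Hern\'andez \cite{DM}; see also \cite{CS}. They showed that $\kappa_k^\alpha$ is nondecreasing and continuous in $\alpha\in(0,2)$. They also showed that the functions $\varphi_k^\alpha$ are precompact as $\alpha$ varies in a compact subset of $(0,2)$. These results concern a fixed $k$.

For the Laplacian, the basic fact about eigenfunctions as $k\to\infty$ is the quantum ergodicity theorem of Shnirelman, Zelditch and Colin de Verdi\`ere \cite{Sh,Z1,CdV}. It was proved for convex domains with $W^{2,\infty}$ boundary by P. G\'erard and E. Leichtnam \cite{GL}, and for piecewise smooth boundaries by S. Zelditch and M. Zworski \cite{ZZ}. We know of no such theorem for $\alpha<2$ in a domain of dimension $d\ge 2$, nor for $\alpha=2$ in general Lipschitz domains. In this article we prove both, and we determine how the high eigenfunctions depend on $\alpha$.

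Let $S$ be the unit sphere, $\sigma$ the surface measure of $\partial D$, and $n$ the inward normal, which exists $\sigma$-almost everywhere. Let $m$ be the uniform probability measure on $D\times S$. The billiard flow $\Phi^t$ moves $(x,v)$ with velocity $v$, and replaces $v$ by $v-2(v\cdot n)n$ at the boundary. It is defined $m$-almost everywhere and preserves $m$; see section 2. For $a$ in $\A=C_c^\infty(\R^d\times S)$, put
\[\Op(a)u(x)=(2\pi)^{-d}\int e^{ix\cdot\xi}\,a(x,\xi/|\xi|)\,\hat u(\xi)\,d\xi .\]

\begin{theorem}\label{thm1}
Suppose the billiard flow of $D$ is ergodic, and let $0<\alpha\le2$. There is a set $J\subseteq\mathbb N$ of density one such that
\[\lim_{J\ni k\to\infty}\la\Op(a)\varphi_k^\alpha,\varphi_k^\alpha\ra=\int a\,dm\qquad\text{for all }a\in\A.\]
In particular, for every Borel set $E\subseteq D$ with $|\partial E|=0$,
\begin{equation}\label{position}
\lim_{J\ni k\to\infty}\int_E|\varphi_k^\alpha|^2\,dx=\frac{|E|}{|D|}.
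\end{equation}
\end{theorem}

The low regularity matters. In the sense of Baire, a typical convex curve is $C^1$ and has zero curvature almost everywhere \cite{Za}. It is therefore covered by neither \cite{GL} nor \cite{ZZ}.

\begin{theorem}\label{thm2}
\textup{(a)} For a residual set of bounded convex planar domains, in the Hausdorff metric, the conclusion of Theorem \ref{thm1} holds for every $\alpha\in(0,2]$.

\textup{(b)} If $D$ is a polygon whose angles are rational multiples of $\pi$, then for every $\alpha\in(0,2]$ there is a set $J$ of density one for which \eqref{position} holds.
\end{theorem}

Part (b) for $\alpha=2$ is due to J. Marklof and Z. Rudnick \cite{MR}. The next two results need no hypothesis on the billiard. The first is a high frequency counterpart of the continuity theorems in \cite{DM}.

\begin{theorem}\label{thm3}
For all $\alpha,\beta\in(0,2]$ and $R>0$,
\[\limsup_{M\to\infty}\frac1{N_\alpha(M)}\sum_{\kappa_k^\alpha\le M}\ \sum_{j:\,|\kappa_j^\beta-\kappa_k^\alpha|\ge R}|\la\varphi_k^\alpha,\varphi_j^\beta\ra|^2\le\frac{\pi\,|\alpha-\beta|}{2R}\,\frac{\sigma(\partial D)}{|D|}.\]
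\end{theorem}

Taking $\beta=2$, we see that most stable eigenfunctions are well approximated by sums of Laplace eigenfunctions from a frequency window of bounded length. The second result is an averaged form of the non-clustering theorem of Duistermaat and Guillemin \cite{DG}.

\begin{theorem}\label{thm4}
For all $\alpha\in(0,2]$ and $t\in\R$,
\[\limsup_{M\to\infty}\Big|\frac1{N_\alpha(M)}\sum_{\kappa_k^\alpha\le M}e^{it\kappa_k^\alpha}\Big|\le m\{(x,v):\Phi^t(x,v)=(x,v)\}.\]
Hence, if the periodic orbits have measure zero, the frequencies are uniformly distributed modulo every positive number.
\end{theorem}

All four theorems come from one limit law. For $0<q\le1$ define
\begin{equation}\label{phase}
\theta_\alpha(q)=\frac1\pi\int_0^\infty\log\Big(\frac{1-Y^{\alpha/2}}{\frac\alpha2(1-Y)}\Big)\frac{du}{1-u^2},\qquad Y=1-q^2+q^2u^2 .
\end{equation}
Given $\alpha,\beta$ and $t\ge0$, let $\Theta_t(x,v)$ be the sum of the numbers
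\[2(\theta_\alpha-\theta_\beta)(|v'\cdot n|)\]
over the reflections of the orbit of $(x,v)$ during $(0,t]$, where $v'$ is the velocity at the reflection. The operators
\[V_ta=e^{i\Theta_t}\,a\circ\Phi^t,\qquad V_{-t}=V_t^*,\]
form a strongly continuous unitary group on $L^2(m)$. Let $\nu_a$ be the spectral measure of $a$, so that $\la V_ta,a\ra=\int e^{it\tau}\nu_a(d\tau)$.

\begin{theorem}\label{main}
Let $\alpha,\beta\in(0,2]$ and $a\in\A$. As $M\to\infty$, the measures
\[\nu_{a,M}=\frac1{N_\alpha(M)}\sum_{\kappa_k^\alpha\le M}\ \sum_{j\ge1}|\la\Op(a)\varphi_k^\alpha,\varphi_j^\beta\ra|^2\,\delta_{\kappa_j^\beta-\kappa_k^\alpha}\]
converge to $\nu_a$, against all bounded continuous functions.
\end{theorem}

For $\alpha=\beta$ the phase vanishes, and the limit does not depend on $\alpha$. On closed manifolds, laws of this type for the Laplacian go back to Zelditch \cite{Z2}. For $\alpha\neq\beta$, the formula is a rigorous instance of what physicists call the dephasing representation of fidelity \cite{V}. Our results give no rate of convergence.

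The proof uses no parametrix. As in the theory of Wigner measures of mixed states \cite{LP}, we take limits of operators of bounded norm, rather than of single eigenfunctions. The limits are bounded functions on phase space, so they do not see glancing directions or null sets of $\partial D$. The new step is at the boundary. After magnification and averaging along $\partial D$, the operator commutes with tangential translations and intertwines two half-space operators. Kwa\'snicki's diagonalization on the half-line \cite{K1} then forces specular reflection and identifies the phase.

Section 2 collects preliminary facts. In section 3 we deduce Theorems \ref{thm1}--\ref{thm3} from Theorem \ref{main}. Section 4 contains the weak convergence results and section 5 the reflection law. Theorems \ref{main} and \ref{thm4} are proved in section 6.

\section{Preliminary results}

We write $\hat\psi(\xi)=\int e^{-iy\cdot\xi}\psi(y)\,dy$, $\p=-i\nabla$ and $\tau_w\psi=\psi(\cdot-w)$. Inner products are linear in the first variable. For $\xi\ne0$ we put $v=\xi/|\xi|$. Let $\So$ be the class of $\psi$ with $\hat\psi\in C_c^\infty(\R^d\setminus\{0\})$. By polarization, the functions $|\hat\psi|^2$ with $\psi\in\So$ span $C_c^\infty(\R^d\setminus\{0\})$.

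We begin with the billiard. Fix $v\in S$ and apply the area formula to the projection of $\partial D$ along $v$. It shows that almost every line of direction $v$ meets $\partial D$ in finitely many points, at each of which $n$ exists and $v\cdot n\neq0$. It also shows that $|v\cdot n|\,d\sigma$ corresponds to Lebesgue measure on $v^\perp$. Such a line meets $D$ in finitely many intervals, which we call chords. A chord begins where $v\cdot n>0$ and ends where $v\cdot n<0$.

Give $\Sigma_\pm=\{(x,v)\in\partial D\times S:\pm v\cdot n>0\}$ the finite measure $|v\cdot n|\,d\sigma\,dv$. Modulo null sets, flight along chords is a measure preserving bijection $\Sigma_+\to\Sigma_-$, and reflection is one from $\Sigma_-$ to $\Sigma_+$. By Poincar\'e recurrence, the chords of almost every orbit have infinite total length in both time directions. So $\Phi^t$ is the suspension of a measure preserving map, and it preserves $m$. Almost every orbit avoids any given null set of chords or of reflections. The mean number of reflections during $(0,t]$ is
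\begin{equation}\label{rate}
\frac{t}{|D||S|}\int_{\Sigma_+}v\cdot n\,d\sigma\,dv\le\frac{t\,\sigma(\partial D)}{2|D|}.
\end{equation}

Suppose $f,g\in L^\infty(D\times\R^d)$ and $v\cdot\nabla_xf=g$ in the sense of distributions on $D\times(\R^d\setminus\{0\})$. For almost every $\xi$, the function $f(\cdot,\xi)$ is then Lipschitz, with derivative $g$, on almost every chord of direction $v$. Its values at the endpoints define a trace $f^b\in L^\infty(\partial D\times\R^d)$. Integrating along chords gives, for $\zeta\in C^1(\R^d)$ and almost every $\xi$,
\begin{equation}\label{green}
\int_D(\zeta g+f\,v\cdot\nabla\zeta)\,dx=-\int_{\partial D}\zeta f^b\,v\cdot n\,d\sigma .
\end{equation}

For an open set $\Omega$, let $\mathcal F_\Omega$ be the closure of $C_c^\infty(\Omega)$ in the Sobolev space $H^{\alpha/2}(\R^d)$. Let $H_\Omega^\alpha$ be the operator of the form $\mathcal E(u,u)=\||\p|^{\alpha/2}u\|^2$ on $\mathcal F_\Omega$, and put $A_\Omega^\alpha=(H_\Omega^\alpha)^{1/\alpha}$. Then $H_\alpha=H_D^\alpha$, and we write $A_\alpha=A_D^\alpha$. Functions of these operators are regarded as operators on $L^2(\R^d)$ that vanish on $L^2(\Omega^c)$. For $u\in C_c^\infty(\Omega)$ we have $H_\Omega^\alpha u=1_\Omega|\p|^\alpha u$. If $\Omega$ is a half-space, translation and mollification show that $\mathcal F_\Omega$ consists of all $u\in H^{\alpha/2}$ vanishing almost everywhere outside $\Omega$.

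\begin{lemma}\label{mosco}
Let $\Omega$ be a half-space, $\R^d$ or $\emptyset$. Suppose that, for small $h$, the open sets $\Omega_h$ contain any given compact subset of $\Omega$ and miss any given compact subset of $\R^d\setminus\overline\Omega$. Then $G(A_{\Omega_h}^\alpha)\to G(A_\Omega^\alpha)$ strongly for $G\in C_c[0,\infty)$. If $\Omega$ is $\R^d$ or $\emptyset$, the same holds when $G$ is the indicator of a bounded interval.
\end{lemma}

\begin{proof}
Let $w\in L^2$ and $u_h=(H_{\Omega_h}^\alpha+1)^{-1}w$. The $u_h$ are bounded in $H^{\alpha/2}$. Any weak limit $u$ vanishes outside $\overline\Omega$, so it lies in $\mathcal F_\Omega$. It satisfies $\mathcal E(u,\phi)+\la u,\phi\ra=\la w,\phi\ra$ for $\phi\in C_c^\infty(\Omega)$. Hence $u=(H_\Omega^\alpha+1)^{-1}w$. Moreover,
\[\mathcal E(u_h,u_h)+\|u_h\|^2=\la w,u_h\ra\to\la w,u\ra=\mathcal E(u,u)+\|u\|^2,\]
so the convergence is strong. Polynomial approximation in the resolvent gives the first claim. For the second, squeeze the indicator between continuous functions and use that $|\p|$ has no eigenvalues.
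\end{proof}

The next lemma says that a wave packet far from the boundary hardly feels the killing.

\begin{lemma}\label{local}
Let $G\in C_c^\infty(0,\infty)$ and $\psi\in\So$. There is $C=C(G,\psi,\alpha)$ such that, whenever $\Omega\supseteq B(0,L)$ and $L\ge1$,
\[\|G(A_\Omega^\alpha)\psi-G(|\p|)\psi\|\le CL^{-2}.\]
\end{lemma}

\begin{proof}
Put $P=|\p|^\alpha$ and $u(t)=e^{itP}\psi$. Since $|\xi|^\alpha$ is smooth on the support of $\hat\psi$, each Schwartz seminorm of $u(t)$ and $Pu(t)$ grows at most polynomially in $t$. Take $\chi\in C_c^\infty(B_1)$ equal to $1$ near $0$, and put $\chi_L=\chi(\cdot/L)$. Then
\[(\partial_t-iH_\Omega^\alpha)(\chi_Lu)=i1_\Omega\big[P(1-\chi_L)u-(1-\chi_L)Pu\big].\]
We have $\|P\phi\|\le\|\phi\|_{H^2}$. So the right side, and also $(1-\chi_L)u$, have norm at most $C(1+|t|)^rL^{-2}$ for some $r$. Duhamel's formula gives
\[\|e^{itH_\Omega^\alpha}\psi-u(t)\|\le C(1+|t|)^{r+1}L^{-2}.\]
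Now integrate against the Fourier transform of $\lambda\mapsto G(\lambda^{1/\alpha})$, which is a Schwartz function.
\end{proof}

We will use the following theorem of Kwa\'snicki \cite[Theorems 1.1 and 1.3]{K1}, completed in \cite{KMR}. We apply it to the complete Bernstein function $t\mapsto(|\eta|^2+t)^{\alpha/2}-|\eta|^\alpha$; this case is also treated in \cite{FG}. Formula \eqref{phase} is Kwa\'snicki's phase shift after a change of variable.

\begin{theorem}\label{kwa}
Let $\eta\in\R^{d-1}\setminus\{0\}$, and write $\rho=(|\eta|^2+k^2)^{1/2}$ for $k>0$. There are functions
\[F_{\eta,k}^\alpha(y)=\sin\big(ky+\theta_\alpha(k/\rho)\big)-R_{\eta,k}^\alpha(y),\qquad y>0,\]
with $0\le R_{\eta,k}^\alpha\le1$ and $R_{\eta,k}^\alpha(\infty)=0$, which have the following property. The map $u\mapsto\sqrt{2/\pi}\int_0^\infty uF_{\eta,k}^\alpha\,dy$ extends to a unitary operator on $L^2(0,\infty)$. It carries $(|\eta|^2-\partial_y^2)^{\alpha/2}$, with zero exterior condition, to multiplication by $\rho^\alpha$.
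\end{theorem}

Let $\Omega=\{y_d>0\}$. Compose the unitary Fourier transform in $(y_1,\dots,y_{d-1})$ with the map of Theorem \ref{kwa}. This gives a unitary operator
\begin{equation}\label{unitary}
U_\alpha:L^2(\Omega)\to L^2\big(\R^{d-1}\times(0,\infty)\big).
\end{equation}
It carries $A_\Omega^\alpha$ to multiplication by $\rho$, and the tangential translation $\tau_w$ to multiplication by $e^{-i\eta\cdot w}$.

Finally, we record that
\begin{equation}\label{lip}
|\theta_\alpha(q)-\theta_\beta(q)|\le\tfrac\pi4|\alpha-\beta|.
\end{equation}
Indeed, put $s=\alpha/2$ and $y=s\log Y$. The $s$-derivative of the logarithm in \eqref{phase} is $s^{-1}\big(y/(1-e^{-y})-1\big)$. Its modulus is at most $|\log Y|$. Since $Y$ lies between $1$ and $u^2$, this is at most $2|\log u|$. As $\int_0^\infty(u^2-1)^{-1}\log u\,du=\pi^2/4$, we get $|\partial_s\theta|\le\pi/2$.

\section{Proof of Theorems \ref{thm1}, \ref{thm2} and \ref{thm3}}

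In this section we assume Theorem \ref{main}. Let $Ea$ be the orthogonal projection of $a$ onto the $\Phi^t$-invariant functions in $L^2(m)$. When $\alpha=\beta$, the mean ergodic theorem gives $\nu_a(\{0\})=\|Ea\|^2$. Since $\{0\}$ is closed,
\begin{equation}\label{variance}
\limsup_{M\to\infty}\frac1{N_\alpha(M)}\sum_{\kappa_k^\alpha\le M}|\la\Op(a)\varphi_k^\alpha,\varphi_k^\alpha\ra|^2\le\limsup_{M\to\infty}\nu_{a,M}(\{0\})\le\|Ea\|^2 .
\end{equation}
Writing $a(x,v)=\int e^{ix\cdot w}\tilde a(w,v)\,dw$, we have
\begin{equation}\label{op}
\Op(a)=\int e^{ix\cdot w}\,\tilde a(w,\p/|\p|)\,dw,\qquad\|\Op(a)\|\le\int\sup_v|\tilde a(w,v)|\,dw .
\end{equation}
Fix $a_0\in C_c^\infty(\R^d)$ equal to $1$ on $\overline D$. Then $\Op(a_0)\varphi_k^\alpha=\varphi_k^\alpha$.

\begin{proof}[Proof of Theorem \ref{thm1}]
Apply \eqref{variance} to $a-a_0\int a\,dm$. By ergodicity the right side is zero. By \eqref{weyl} and Chebyshev's inequality, the asserted limit holds for this $a$ along a set of density one. A diagonal argument gives one such set for a countable family of $a$. Choose the family dense in $\A$ for the norm on the right of \eqref{op}. The limit then holds for all $a$. Taking $a$ independent of $v$ gives \eqref{position}.
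\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
We use two results of Kerckhoff, Masur and Smillie \cite{KMS}. In a rational polygon, the flow on the invariant surface of almost every direction is ergodic. Among polygons with a given number of vertices, those with ergodic billiard flow are dense.

Each invariant surface projects to the uniform measure on $D$. So the first result gives $Ea=\int a\,dm$ when $a$ is independent of $v$, and (b) follows from \eqref{variance} as above.

For (a) we use a standard category argument. For a convex domain $K$, a function $a\in\A$ and $T\in\mathbb N$, put
\[W_T(a,K)=\int\Big|\frac1T\int_0^Ta\circ\Phi_K^t\,dt-\int a\,dm_K\Big|^2dm_K .\]
Let $K_i\to K$. Almost every orbit in $K$ meets $\partial K$ transversally and only at points with a unique supporting line. By convexity, the successive reflection points and normals of the orbit in $K_i$ with the same initial data converge to those in $K$. So $W_T(a,\cdot)$ is continuous, by dominated convergence.

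By the mean ergodic theorem, $K$ is ergodic exactly when $\inf_TW_T(a,K)=0$ for all $a$ in a countable dense family. The ergodic domains thus form a $G_\delta$ set. It is dense by the second result, and Theorem \ref{thm1} applies to its members.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
Take $a=a_0$, so that $\nu_a$ is a probability measure. By \eqref{rate} and \eqref{lip}, for $t\ge0$,
\[\Big|1-\int e^{it\tau}\nu_a(d\tau)\Big|\le\int|\Theta_t|\,dm\le Kt,\qquad K=\frac\pi4|\alpha-\beta|\frac{\sigma(\partial D)}{|D|}.\]
With $u=2/R$, the usual truncation inequality gives
\[\nu_a\{|\tau|\ge R\}\le\frac1u\int_{-u}^uK|t|\,dt=\frac{2K}R .\]
Since $\{|\tau|\ge R\}$ is closed, Theorem \ref{main} yields the result.
\end{proof}

\begin{remark}
For $\alpha=\beta$, Theorem \ref{main} also gives
\[\lim_{\varepsilon\to0}\limsup_{M\to\infty}\nu_{a,M}([-\varepsilon,\varepsilon])=\|Ea\|^2.\]
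So the billiard is ergodic if and only if this limit equals $|\int a\,dm|^2$ for all $a\in\A$. Thus, for any one $\alpha$, the matrix elements detect ergodicity.
\end{remark}

\section{Weak Convergence Results}

Let $h\to0$ along a sequence. We pass to subsequences without comment, and usually suppress $h$ in the notation. For $x\in\R^d$ and an operator $Q$ on $L^2(\R^d)$, put
\[T_x\psi(y)=h^{-d/2}\psi\big((y-x)/h\big),\qquad Q^x=T_x^*QT_x .\]
Thus $Q^x$ is $Q$ magnified at $x$. We have
\begin{equation}\label{shift}
Q^{x+hw}=\tau_w^*Q^x\tau_w,\qquad G(hA_\alpha)^x=G(A_{(D-x)/h}^\alpha).
\end{equation}

Let $\mu$ be Lebesgue measure or $\sigma$. Consider uniformly bounded, weakly measurable operator valued functions $\Gamma_h(x)$. We say $\Gamma_h\rightharpoonup\Gamma$ with respect to $\mu$ if
\[\int\zeta\,\la\Gamma_h\psi,\psi'\ra\,d\mu\to\int\zeta\,\la\Gamma\psi,\psi'\ra\,d\mu\qquad\text{for }\zeta\in L^1(\mu),\ \psi,\psi'\in L^2 .\]
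By weak$^*$ compactness of balls in $L^\infty(\mu)$ and separability of $L^2$, a convergent subsequence always exists. Its limit satisfies $\|\Gamma(x)\|\le\sup\|\Gamma_h\|$.

Suppose also that $B_h(x)$ is uniformly bounded, and that $B_h(x)\to B(x)$ and $B_h(x)^*\to B(x)^*$ strongly for $\mu$-almost every $x$. Then
\begin{equation}\label{product}
\Gamma_hB_h\rightharpoonup\Gamma B,\qquad B_h\Gamma_h\rightharpoonup B\Gamma .
\end{equation}
Indeed, $\zeta B_h\psi\to\zeta B\psi$ in $L^1(\mu;L^2)$, and the limit can be approximated there by simple functions. The second assertion is proved in the same way.

\begin{lemma}\label{symbol}
If $Q=Q_h$ is uniformly bounded, then along a subsequence $Q^x\rightharpoonup f(x,\p)$ with respect to Lebesgue measure, where $f$ is measurable and $|f|\le\sup\|Q_h\|$.
\end{lemma}

\begin{proof}
Let $\Gamma$ be a limit. Translation is continuous in $L^1$, so $Q^{x+hw}$ has the same limit. By \eqref{shift}, for almost every $x$ the operator $\Gamma(x)$ commutes with all rational translations. It is therefore a Fourier multiplier. Applying $\Gamma(x)$ to a Gaussian gives a jointly measurable version of the multiplier.
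\end{proof}

We call $f$ the \emph{symbol} of $Q$. Fix $c\in(0,1)$ and put $\Pi_\alpha=1_{(c,1]}(hA_\alpha)$. By \eqref{op} and Lemma \ref{mosco}, the following limits hold strongly, with their adjoints, for $x\notin\partial D$ and $G\in C_c[0,\infty)$:
\begin{align*}
\Op(a)^x&\to a(x,\p/|\p|),& G(hA_\alpha)^x&\to1_D(x)G(|\p|),\\
(1_D)^x&\to1_D(x),&\Pi_\alpha^x&\to1_D(x)1_{(c,1]}(|\p|).
\end{align*}
By \eqref{product}, multiplying $Q$ on either side by one of these operators multiplies its symbol by the corresponding function.

Call a uniformly bounded family \emph{$(\alpha,\beta)$-admissible} if $Q=\Pi_\beta Q\Pi_\alpha$. Its symbol $f$ then vanishes outside $W=D\times\{c<|\xi|\le1\}$. We put
\[f^\sharp(x,v)=d\int_c^1f(x,\rho v)\,\rho^{d-1}\,d\rho .\]

\begin{lemma}\label{trace}
If $Q$ is $(\alpha,\alpha)$-admissible with symbol $f$, then
\[\frac{\Tr Q}{N_\alpha(1/h)}\to\int f^\sharp\,dm .\]
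\end{lemma}

\begin{proof}
By \eqref{weyl}, it suffices to show $(2\pi h)^d\Tr Q\to\iint f\,dx\,d\xi$. Let $R\geq1$, and let $\hat\psi$ be the indicator of $\{|\xi|\le R\}$. Plancherel's theorem gives
\[h^d\Tr\big(Q\,1_{\{|h\p|\le R\}}\big)=\int\la Q^x\psi,\psi\ra\,dx .\]
The integrand is at most $\|Q\|\,\|1_DT_x\psi\|^2$ in modulus. So the points at distance more than $1$ from $D$ contribute at most $\|Q\|\,|D|\int_{|y|>1/h}|\psi|^2$, which tends to $0$. The integral therefore tends to $(2\pi)^{-d}\iint f$.

For the remaining part, note that $\||h\p|^{\alpha/2}\varphi_k^\alpha\|^2=(h\kappa_k^\alpha)^\alpha$. Hence
\[\big|\Tr\big(Q\,1_{\{|h\p|>R\}}\big)\big|\le\|Q\|\sum_{h\kappa_k^\alpha\le1}\|1_{\{|h\p|>R\}}\varphi_k^\alpha\|^2\le\|Q\|\,N_\alpha(1/h)\,R^{-\alpha}.\]
Use \eqref{weyl} and let $R\to\infty$.
\end{proof}

For the rest of this section and all of the next, we assume that $Q$ is $(\alpha,\beta)$-admissible and that
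\begin{equation}\label{hyp}
Q'=i(A_\beta Q-QA_\alpha)\quad\text{is uniformly bounded.}
\end{equation}
Let $f$ and $g$ be the symbols of $Q$ and $Q'$. The family
\[Z=ih(A_\beta^2Q-QA_\alpha^2)=hA_\beta Q'+Q'hA_\alpha\]
is admissible, with symbol $2|\xi|g$. For a bounded operator $\Gamma$ and $\psi\in\So$, define the current
\[j(\Gamma,\psi)=\la\Gamma\p\psi,\psi\ra+\la\Gamma\psi,\p\psi\ra\in\mathbb C^d .\]
For a Fourier multiplier $b(\p)$ it equals $(2\pi)^{-d}\int2\xi\,b\,|\hat\psi|^2d\xi$.

\begin{lemma}\label{conserve}
Let $\psi\in\So$, and let $\delta(x)$ be the distance from $x$ to $D^c$. For $\delta(x)\ge h$,
\begin{equation}\label{cons}
\big|\la Z^x\psi,\psi\ra-\operatorname{div}_xj(Q^x,\psi)\big|\le\frac{Ch}{\delta(x)^2}.
\end{equation}
Consequently $v\cdot\nabla_xf=g$ in $D\times(\R^d\setminus\{0\})$.
\end{lemma}

\begin{proof}
Choose $G\in C_c^\infty(0,\infty)$ with $G(r)=r^2$ for $r\in[c,1]$ and for $r=|\xi|$, $\xi\in\operatorname{supp}\hat\psi$. With $\Omega=(D-x)/h$, we have
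\[h\la Z^x\psi,\psi\ra=i\la Q^x\psi,G(A_\Omega^\beta)\psi\ra-i\la Q^xG(A_\Omega^\alpha)\psi,\psi\ra .\]
By Lemma \ref{local}, both $G(A_\Omega^\alpha)\psi$ and $G(A_\Omega^\beta)\psi$ are within $C(h/\delta(x))^2$ of $|\p|^2\psi$. On the other hand, \eqref{shift} and $\nabla_w\tau_w\psi=-i\p\tau_w\psi$ give
\[h\operatorname{div}_xj(Q^x,\psi)=i\la Q^x\psi,|\p|^2\psi\ra-i\la Q^x|\p|^2\psi,\psi\ra .\]
This proves \eqref{cons}. Multiply by $\zeta\in C_c^1(D)$, integrate by parts and let $h\to0$. We obtain
\[\iint2|\xi|\,(\zeta g+f\,v\cdot\nabla\zeta)\,|\hat\psi|^2\,d\xi\,dx=0\]
for all $\psi\in\So$, which is the transport equation.
\end{proof}

\section{The Reflection Law}

By Lemma \ref{conserve}, $f$ has a trace $f^b$. Our aim is the following result.

\begin{proposition}\label{reflect}
For $\sigma$-almost every $x$ and almost every $\xi$ with $\xi\cdot n(x)<0$,
\[f^b(x,\xi)=e^{2i(\theta_\alpha-\theta_\beta)(|v\cdot n|)}\,f^b\big(x,\xi-2(\xi\cdot n)n\big).\]
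\end{proposition}

We first treat a half-space.

\begin{lemma}\label{half}
Let $\Omega=\{y_d>0\}$, and let $\Gamma$ be a bounded operator on $L^2(\R^d)$ such that:
\begin{itemize}
\item[(i)] $\Gamma$ commutes with translations parallel to $\partial\Omega$;
\item[(ii)] $G(A_\Omega^\beta)\Gamma=\Gamma G(A_\Omega^\alpha)$ for all $G\in C_c^\infty(0,\infty)$;
\item[(iii)] $\Gamma=G_0(A_\Omega^\beta)\Gamma G_0(A_\Omega^\alpha)$ for some $G_0\in C_c^\infty(0,\infty)$.
\end{itemize}
Then $\tau_{te_d}^*\Gamma\tau_{te_d}$ converges weakly, as $t\to\infty$, to a bounded multiplier $f^\infty(\p)$, and
\[f^\infty(\eta,-k)=e^{2i(\theta_\alpha-\theta_\beta)(k/\rho)}f^\infty(\eta,k),\qquad k>0 .\]
\end{lemma}

\begin{proof}
By (iii), $\Gamma$ lives on $L^2(\Omega)$. Recall the unitary operators \eqref{unitary}. By (i) and (ii), $U_\beta\Gamma U_\alpha^*$ commutes with multiplication by $e^{i\eta\cdot w}$ and by $G(\rho)$. These functions generate the maximal abelian algebra $L^\infty(\R^{d-1}\times(0,\infty))$. So $U_\beta\Gamma U_\alpha^*$ is multiplication by a bounded function $b(\eta,k)$. By (iii), $b$ has bounded support.

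Let $\psi$ be a Schwartz function, and write $\theta_\alpha$ for $\theta_\alpha(k/\rho)$. Theorem \ref{kwa} gives
\[U_\alpha(1_\Omega\tau_{te_d}\psi)=\frac{e^{i(kt+\theta_\alpha)}\hat\psi(\eta,-k)-e^{-i(kt+\theta_\alpha)}\hat\psi(\eta,k)}{i(2\pi)^{d/2}}+r_t(\eta,k).\]
The remainder comes from $R_{\eta,k}^\alpha$ and from the part of $\tau_{te_d}\psi$ outside $\Omega$. It is uniformly bounded and tends to zero pointwise. Use the same formula for $\beta$ and a second Schwartz function $\psi'$, and insert both in
\[\la\Gamma\tau_{te_d}\psi,\tau_{te_d}\psi'\ra=\iint b\;U_\alpha(1_\Omega\tau_{te_d}\psi)\,\overline{U_\beta(1_\Omega\tau_{te_d}\psi')}\,d\eta\,dk .\]
The terms with a remainder vanish in the limit by bounded convergence. Those with $e^{\pm2ikt}$ vanish by the Riemann--Lebesgue lemma. What is left is $\la f^\infty(\p)\psi,\psi'\ra$, where
\[f^\infty(\eta,\mp k)=e^{\pm i(\theta_\alpha-\theta_\beta)}\,b(\eta,k).\qedhere\]
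\end{proof}

Now let $\Gamma(x)$ be a limit of $Q^x$ with respect to $\sigma$. We work in a coordinate cylinder in which $D=\{x_d>F(x')\}$ with $F$ Lipschitz. If $F$ is differentiable at $x'$ and $x=(x',F(x'))$, then the sets $(D-x)/h$ converge, in the sense of Lemma \ref{mosco}, to
\[\Omega(x)=\{y:y\cdot n(x)>0\}.\]

\begin{lemma}\label{blowup}
For $\sigma$-almost every $x$, the operator $\Gamma(x)$ satisfies \textup{(i)--(iii)} for the half-space $\Omega(x)$.
\end{lemma}

\begin{proof}
By \eqref{hyp}, $\|e^{isA_\beta}Q-Qe^{isA_\alpha}\|\le C|s|$. Fourier inversion gives
\[\|G(hA_\beta)Q-QG(hA_\alpha)\|=O(h),\qquad G\in C_c^\infty(0,\infty).\]
Lemma \ref{mosco} and \eqref{product} now give (ii) almost everywhere for a countable, uniformly dense family of $G$, and hence for all $G$. In the same way we get (iii) from $Q=G_0(hA_\beta)QG_0(hA_\alpha)$, where $G_0=1$ on $[c,1]$.

For (i), fix $w'\in\mathbb Q^{d-1}$. For $x=(x',F(x'))$, put
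\[x_h=(x'+hw',F(x'+hw')).\]
In the cylinder, $\sigma$ is comparable to $dx'$, and translation is continuous in $L^1(dx')$. So $Q^{x_h}\rightharpoonup\Gamma(x)$ locally. On the other hand, for almost every $x$,
\[(x_h-x)/h\to w(x)=(w',\nabla F(x')\cdot w').\]
By \eqref{shift} and \eqref{product}, $Q^{x_h}\rightharpoonup\tau_{w(x)}^*\Gamma(x)\tau_{w(x)}$. Thus $\Gamma(x)$ commutes with $\tau_{w(x)}$. As $w'$ ranges over $\mathbb Q^{d-1}$, the vectors $w(x)$ are dense in $\partial\Omega(x)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{reflect}]
Let $f^\infty(x,\cdot)$ be the multiplier obtained from $\Gamma(x)$ by Lemma \ref{half}, in coordinates where $n(x)$ is the last axis. In the coordinates of the cylinder, $e_d$ is the sum of a tangent vector and a positive multiple of $n(x)$. So by (i),
\begin{equation}\label{far}
\tau_{te_d}^*\Gamma(x)\tau_{te_d}\to f^\infty(x,\p)\quad\text{weakly as }t\to\infty .
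\end{equation}
It suffices to prove $f^b=f^\infty$. We do so by comparing two expressions for the flux through the boundary.

Fix $\psi\in\So$ and a function $\zeta\in C_c^1$ supported in the cylinder. On the part of its support in $D$ we have $\delta(x)\ge c_0(x_d-F(x'))$ for some $c_0>0$. For $L\ge1/c_0$, put
\[\chi(x)=\min\Big\{1,\Big(\frac{x_d-F(x')}h-L\Big)_+\Big\}.\]
Multiply \eqref{cons} by $\zeta\chi$ and integrate. The error is at most $C\int_{Lh}^\infty hr^{-2}dr=C/L$. Writing $j=j(Q^x,\psi)$ and integrating by parts, we find
\begin{equation}\label{flux}
\int\chi\,\big(\zeta\la Z^x\psi,\psi\ra+\nabla\zeta\cdot j\big)\,dx=-\int\zeta\,j\cdot\nabla\chi\,dx+O(1/L),
\end{equation}
uniformly in $h$.

Let $h\to0$. Then $\chi\to1_D$ boundedly on the support of $\zeta$. By \eqref{green}, the left side of \eqref{flux} tends to
\[-(2\pi)^{-d}\int_{\partial D}\zeta\int2(\xi\cdot n)\,f^b\,|\hat\psi|^2\,d\xi\,d\sigma .\]
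On the right side, write the variable as $x+hte_d$ with $x\in\partial D$. Since $(-\nabla F,1)\,dx'=n\,d\sigma$, formula \eqref{shift} gives
\[\int\zeta\,j\cdot\nabla\chi\,dx=\int_L^{L+1}\!\!\int_{\partial D}\zeta(x+hte_d)\;n\cdot j(Q^x,\tau_{te_d}\psi)\,d\sigma\,dt .\]
This tends to
\[\int_L^{L+1}\!\!\int_{\partial D}\zeta\;n\cdot j(\Gamma(x),\tau_{te_d}\psi)\,d\sigma\,dt.\]

Now let $L\to\infty$, using \eqref{far} and bounded convergence. Since $\zeta$ is arbitrary, for almost every $x$ we have
\[\int(\xi\cdot n)\,\big(f^b(x,\xi)-f^\infty(x,\xi)\big)\,|\hat\psi(\xi)|^2\,d\xi=0 .\]
Apply this to a countable family of $\psi$ for which the functions $|\hat\psi|^2$ have dense span in $L^1((1+|\xi|)d\xi)$. We conclude that $f^b(x,\cdot)=f^\infty(x,\cdot)$ almost everywhere, for almost every $x$.
\end{proof}

\section{Proof of Theorems \ref{main} and \ref{thm4}}

In this section $h=1/M$, $N=N_\alpha(M)$, and $\|a\|$ is the norm in $L^2(m)$.

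\begin{proof}[Proof of Theorem \ref{main}]
Put $a_{jk}=\la\Op(a)\varphi_k^\alpha,\varphi_j^\beta\ra$. Let $\nu_M^c$ be the part of $\nu_{a,M}$ coming from pairs with both $h\kappa_k^\alpha$ and $h\kappa_j^\beta$ in $(c,1]$. The family $B=\Pi_\beta\Op(a)\Pi_\alpha$ is admissible with symbol $a1_W$. For $\operatorname{Re}z>0$, define
\[Q=\int_0^\infty e^{-zt}\,e^{itA_\beta}Be^{-itA_\alpha}\,dt .\]
Then $Q$ is admissible. For the pairs just described, its matrix elements are $a_{jk}/(z-i(\kappa_j^\beta-\kappa_k^\alpha))$. Hence $Q'=zQ-B$, and \eqref{hyp} holds. If $f$ is a symbol of $Q$, Lemma \ref{conserve} gives
\[v\cdot\nabla_xf=zf-a\quad\text{in }W .\]

For almost every $\rho\in(c,1]$ and almost every orbit $(x_t,v_t)=\Phi^t(x,v)$, consider
\[u(t)=e^{i\Theta_t(x,v)}f(x_t,\rho v_t).\]
This function is bounded, and it is Lipschitz between reflections. By Proposition \ref{reflect}, it is continuous across reflections. It satisfies $u'=zu-(V_ta)(x,v)$. The only bounded solution of this equation has
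\[f(x,\rho v)=u(0)=\int_0^\infty e^{-zt}(V_ta)(x,v)\,dt .\]

The family $B^*Q=\Pi_\alpha\Op(a)^*Q$ is $(\alpha,\alpha)$-admissible, with symbol $\bar af$. So Lemma \ref{trace} yields
\[\int\frac{\nu_M^c(d\tau)}{z-i\tau}=\frac{\Tr B^*Q}N\to(1-c^d)\int_0^\infty e^{-zt}\la V_ta,a\ra\,dt=(1-c^d)\int\frac{\nu_a(d\tau)}{z-i\tau}.\]
The limit does not depend on the subsequence. The same lemma gives
\[\nu_M^c(\R)=\frac{\Tr B^*B}N\to(1-c^d)\|a\|^2 .\]
The Stieltjes transforms and the total masses both converge, so $\nu_M^c\to(1-c^d)\nu_a$ weakly.

It remains to remove the cutoff. Since $\{\varphi_j^\beta\}$ is complete in $L^2(D)$,
\[\nu_{a,M}(\R)\le\frac1N\Tr\big(\Pi_\alpha\Op(a)^*1_D\Op(a)\Pi_\alpha\big)+\|\Op(a)\|^2\,\frac{N_\alpha(cM)}N .\]
By Lemma \ref{trace} and \eqref{weyl}, the right side tends to
\[(1-c^d)\|a\|^2+c^d\|\Op(a)\|^2.\]
So the positive measure $\nu_{a,M}-\nu_M^c$ has mass at most $c^d\|\Op(a)\|^2+o(1)$. Let $c\to0$.
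\end{proof}

\begin{proof}[Proof of Theorem \ref{thm4}]
Take $\beta=\alpha$ and drop it from the notation. For $a,b\in\A$, Theorem \ref{main} and polarization give
\begin{equation}\label{egorov}
\frac1N\sum_{\kappa_k\le M}\sum_j\big|e^{it\kappa_j}a_{jk}-b_{jk}e^{it\kappa_k}\big|^2\to\|a\circ\Phi^t-b\|^2 .
\end{equation}
Let $f$ be a symbol of $Q=e^{itA}\Pi$, so that $|f^\sharp|\le1$. The admissible family
\[X=Q\Op(a)\Pi-\Pi\Op(b)Q\]
has symbol $(a-b)f$. Its squared Hilbert--Schmidt norm is at most the double sum in \eqref{egorov}. For $e\in\A$, apply Lemma \ref{trace} and the Cauchy--Schwarz inequality to $\Tr(\Pi\Op(e)^*X)$. This gives
\[\Big|\int\bar e\,(a-b)f^\sharp\,dm\Big|\le\|e\|\,\|a\circ\Phi^t-b\| .\]
Letting $b\to a\circ\Phi^t$ in $L^2(m)$, we get $(a-a\circ\Phi^t)f^\sharp=0$ almost everywhere. A countable family of $a$ separates points, so $f^\sharp$ vanishes almost everywhere outside the fixed point set of $\Phi^t$. By Lemma \ref{trace},
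\[\limsup_{M\to\infty}\frac{|\Tr Q|}N\le m\{(x,v):\Phi^t(x,v)=(x,v)\}.\]
The frequencies below $cM$ contribute at most $c^d+o(1)$ to the average in the theorem. Letting $c\to0$ proves the inequality. The last assertion follows from Weyl's equidistribution criterion.
\end{proof}

\end{document}
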